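\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tPi}{\widetilde\Pi}

\begin{document}

\title[The frequency spectrum of Beta-coalescents]{The site frequency spectrum of Beta-coalescents at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total length of the branches carrying $k$ leaves in the Beta$(2-\alpha,\alpha)$ $n$-coalescent. This length governs the number of mutations seen in exactly $k$ individuals of the sample. For $0<\alpha<2$ we give a closed formula for its mean, valid for all $n$ and $k$. We show that the mean is log-convex in $k$, and deduce that the expected spectrum of a large sample is U-shaped. For $1<\alpha<2$ we then let $k$ grow with $n$. The length obeys a law of large numbers if and only if $k=o(\sqrt n)$, and it has an explicit compound Poisson limit when $k$ is of order $\sqrt n$. The mutation counts become Poisson earlier, when $k$ is of order $n^{(2-\alpha)/(3-\alpha)}$. The proofs use an exact description of the blocks as independent branching trees conditioned on their total size.
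\end{abstract}

\maketitle

\section{Introduction and main results}

The $n$-coalescent of Kingman \cite{Kin82} is the standard model for the ancestry of $n$ genes sampled in a large neutral population. Its lineages merge two at a time. Larger mergers appear when one individual can produce a sizeable part of the next generation, as is thought to happen in some marine species \cite{EW06}. The suitable model is then the $\Lambda$ $n$-coalescent of Pitman \cite{Pit99} and Sagitov \cite{Sag99}, where $\Lambda$ is a finite measure on $[0,1]$. It is a Markov chain $\Pi^{(n)}=(\Pi^{(n)}(t),t\geq0)$ on the partitions of $\{1,\dots,n\}$, started from the singletons. While there are $b$ blocks, any $j$ given blocks merge at rate
\[
\lambda_{b,j}=\int_0^1x^{j-2}(1-x)^{b-j}\Lambda(dx),\qquad 2\leq j\leq b.
\]
We take for $\Lambda$ the Beta$(2-\alpha,\alpha)$ distribution, $0<\alpha<2$. This family arises from population models with heavy-tailed offspring numbers \cite{Sch03} and from stable branching processes \cite{les705}. It contains the Bolthausen--Sznitman coalescent ($\alpha=1$) and has Kingman's coalescent as its limit when $\alpha\to2$. Throughout the paper,
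\[
a=\alpha-1,\qquad a^+=\max(a,0),\qquad a^-=\max(-a,0).
\]
Expressions that are indeterminate at $a=0$ are defined by continuity. We write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if this ratio stays between two positive constants.

Let $1\leq k<n$. A set of $k$ integers that is a block of $\Pi^{(n)}$ during some time interval is called a \emph{branch of order $k$}, or a clade of size $k$. Its length is the length of that interval. Let $C_k^{(n)}$ be the number of such branches and $L_k^{(n)}$ their total length. Mutations fall on the branches at rate $\theta>0$. Given the tree, the numbers $\xi_k^{(n)}$ of mutations carried by exactly $k$ individuals are therefore independent Poisson variables with means $\theta L_k^{(n)}$. The vector $(\xi_1^{(n)},\dots,\xi_{n-1}^{(n)})$ is the \emph{site frequency spectrum}, the main statistic by which these models are compared with data. The following is known about it.

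\begin{itemize}
\item Kingman's coalescent: $\E[L_k^{(n)}]=2/k$ for all $n$ and $k$ \cite{Fu95}, and the fluctuations for fixed $k$ are Gaussian \cite{DK15}. The tree has the shape of a random binary search tree, so $C_k^{(n)}$ has a Poisson limit when $k$ is of order $\sqrt n$ \cite{FMP08,CF10}.
\item Bolthausen--Sznitman coalescent: an integral formula for $\E[L_k^{(n)}]$ is proved in \cite{KSW21}, and a law of large numbers for fixed $k$ in \cite{DK19}.
\item Beta-coalescents with $1<\alpha<2$ and \emph{fixed} $k$: by \cite[Theorem 9]{BBS07},
\[
n^{\alpha-2}\xi_k^{(n)}\longrightarrow\theta\alpha a^2\,\Gamma(k+\alpha-2)/k!\quad\text{in probability.}
\]
Almost sure convergence is proved in \cite{BBL14}, and stable fluctuations of the lengths in \cite{BDDK24}.
\item General $\Lambda$: the mean spectrum can be computed numerically by the recursions of \cite{BBE13} or the algorithm of \cite{SKS16}. For Beta-coalescents the computed spectra are U-shaped, a feature that is widespread in data \cite{Fre23}. The exponents at the two ends were derived by non-rigorous arguments in \cite{OH21}.
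\end{itemize}
To our knowledge, for $\alpha\neq1$ there has been no closed formula for the mean spectrum, no proof of the U-shape, and no law of large numbers or Poisson limit for an order $k$ growing with $n$. These three questions are the subject of this paper.

For $r,t>0$ and $0<x<1$, put
\begin{equation}\label{rho}
\rho(r)=\frac{a\sin(\pi a)}{\pi}\,\frac{(1+r)\,r^{a-1}}{1-2r^a\cos(\pi a)+r^{2a}},\qquad
J(t)=a^++\int_0^t\Big(1-\frac rt\Big)^a\rho(r)\,dr,
\end{equation}
\begin{equation}\label{phi}
\varphi(x)=\frac{\alpha}{x(1-x)^{1-a}}\,J\Big(\frac{1-x}{x}\Big).
\end{equation}
When $a=0$, this means $\rho(r)=(1+r)/(r(\pi^2+\log^2r))$.

\begin{theo}\label{th:mean}
Let $0<\alpha<2$. For distinct $u,v\in[0,1)$,
\begin{equation}\label{gf}
\sum_{k,l\geq1}\frac{kl\,\Gamma(k+l+a)}{\Gamma(\alpha+1)(k+l)!}\,\E[L_k^{(k+l)}]\,u^{k-1}v^{l-1}
=\frac{a(u-v)}{(1-u)(1-v)^2\big((1-v)^a-(1-u)^a\big)}.
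\end{equation}
For all $1\leq k<n$,
\begin{equation}\label{mean}
\E[L_k^{(n)}]=a^-n\,\ind_{\{k=1\}}+\binom nk\int_0^1x^k(1-x)^{n-k}\varphi(x)\,dx.
\end{equation}
\end{theo}

Letting $\alpha\to2$ in \eqref{gf} gives Fu's formula, and the case $\alpha=1$ is another form of the formula of \cite{KSW21}. For $\alpha=3/2$ the density is elementary:
\[
\varphi(x)=\frac{3}{8x^{3/2}}+\frac{3}{4x\sqrt{1-x}}.
\]
The next result describes the shape of the mean spectrum.

\begin{theo}\label{th:shape}
Let $0<\alpha<2$.

$1)$ For every $n$, the sequence $k\mapsto\E[L_k^{(n)}]$ is log-convex on $\{1,\dots,n-1\}$.

$2)$ As $n\to\infty$, $\E[L_1^{(n)}]\to\infty$, $\E[L_{n-1}^{(n)}]$ stays bounded, and
\[
\frac{\E[L_{n-1}^{(n)}]}{\E[L_{n-2}^{(n)}]}\longrightarrow\frac{2}{\max(\alpha,1)}>1.
\]
Hence for large $n$ the mean spectrum decreases to an interior minimum and then increases.

$3)$ Let $1<\alpha<2$. The function $\Psi(x)=x^{3-\alpha}(1-x)^{2-\alpha}\varphi(x)$ extends to a positive continuous function on $[0,1]$, with $\Psi(0)=\alpha a^2$ and $\Psi(1)=\alpha a$. Uniformly in $1\leq k<n$, as $n\to\infty$,
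\begin{equation}\label{unif}
\E[L_k^{(n)}]\sim n^{4-2\alpha}\,\frac{\Gamma(k+\alpha-2)}{k!}\,\frac{\Gamma(n-k+\alpha-1)}{(n-k)!}\,\Psi\Big(\frac kn\Big).
\end{equation}
\end{theo}

We next ask for which $k$ the mean describes a typical tree. For $1<\alpha<2$, let $W$ be a random variable with Slack's distribution \cite{Sla68},
\begin{equation}\label{slack}
\E[e^{-\lambda W}]=1-(1+\lambda^{-a})^{-1/a},\qquad\lambda>0.
\end{equation}
It is positive and has mean $1$.

\begin{theo}\label{th:sqrt}
Let $1<\alpha<2$ and $k=k_n\in\{1,\dots,n-1\}$.

$1)$ If $k/\sqrt n\to0$, then $L_k^{(n)}/\E[L_k^{(n)}]\to1$ in $L^1$. If moreover $k\to\infty$, then $k^2C_k^{(n)}/n\to\alpha$ in $L^1$.

$2)$ If $k/\sqrt n\to c\in(0,\infty)$, then
\[
\Big(C_k^{(n)},\ \frac{(n/k)^a}{\Gamma(\alpha+1)}L_k^{(n)}\Big)\stackrel{(d)}{\longrightarrow}\Big(N,\ \sum_{i=1}^ND_i\Big).
\]
Here $N,D_1,D_2,\dots$ are independent, $N$ is Poisson with mean $\alpha/c^2$, and
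\begin{equation}\label{D}
\P(D_i>x)=\E\big[W(1+xW^a)^{-2-1/a}\big],\qquad x\geq0.
\end{equation}

$3)$ If $k/\sqrt n\to\infty$, then $\P(L_k^{(n)}=0)\to1$.

In particular, $L_k^{(n)}/\E[L_k^{(n)}]\to1$ in probability if and only if $k=o(\sqrt n)$.
\end{theo}

Mutations become sparse before branches do, so the spectrum itself has a smaller threshold.

\begin{cor}\label{cor:sfs}
Let $1<\alpha<2$, $k_n^*=n^{(2-\alpha)/(3-\alpha)}$ and $k=k_n<n$.

$1)$ If $k/k_n^*\to0$, then $\xi_k^{(n)}/\E[\xi_k^{(n)}]\to1$ in probability.

$2)$ If $k/k_n^*\to c\in(0,\infty)$, then $\xi_k^{(n)}$ converges in law to a Poisson variable with mean $\theta\alpha a^2c^{\alpha-3}$. Finitely many distinct orders of this size give independent limits.

$3)$ If $k/k_n^*\to\infty$, then $\P(\xi_k^{(n)}=0)\to1$.
\end{cor}

Our starting point is an idea of Siri-J\'egousse and Yuan \cite{SY16}. To find the limit law of the minimal clade size, they showed that at times of order $n^{1-\alpha}$ the blocks have asymptotically independent sizes, given by Poisson sampling from Slack's distribution, and that a tagged block merges with a random number of such blocks. A limit theorem of this kind does not see blocks of one prescribed large size. We show that, after a change of clock, the independence holds exactly for finite $n$, up to conditioning on the total size (Proposition \ref{pr:forest}).

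Two other ingredients are borrowed. The branching process that appears is, for $\alpha>1$, the reduced stable tree of \cite[Section 2.7]{DLG02}, which was used in \cite{BBS07} to study the infinite Beta-coalescent. The factorization \eqref{factor} of the rates underlies the work of H\'enard \cite{Hen15} on the depth and the last merger of the tree, and of M\"ohle \cite{Moh14} on hitting probabilities.

Section 2 establishes the description of the blocks. Section 3 deals with the mean spectrum and contains the proofs of Theorems \ref{th:mean} and \ref{th:shape}. Section 4 deals with branches of large order and contains the proofs of Theorem \ref{th:sqrt} and Corollary \ref{cor:sfs}.

\section{Blocks as branching trees}

\subsection{A change of clock}
For $j\geq2$ and $m\geq1$, define
\[
\chi_j=\frac{\alpha\,\Gamma(j-\alpha)}{\Gamma(2-\alpha)\,j!},\qquad h(m)=\frac{\Gamma(m+a)}{\Gamma(m)},\qquad w(m)=\frac{h(m)}m .
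\]
The binomial series gives
\begin{equation}\label{series}
\sum_{j\geq2}\chi_jz^j=\frac{(1-z)^\alpha-1+\alpha z}{a},\qquad\sum_{m\geq1}h(m)z^{m-1}=\Gamma(\alpha)(1-z)^{-\alpha}.
\end{equation}
In particular $(\chi_j)$ is a probability distribution. Evaluating the Beta integral that defines $\lambda_{b,j}$, we find
\begin{equation}\label{factor}
\binom bj\lambda_{b,j}=\frac{b\,\chi_j\,h(b-j+1)}{\Gamma(\alpha+1)}.
\end{equation}
The coefficient of $z^b$ in the product of the two series \eqref{series} is
\begin{equation}\label{total}
\sum_{j=2}^b\chi_jh(b-j+1)=\frac{\alpha h(b)-h(b+1)}{a}=\frac{b-1}{b}\,h(b).
\end{equation}

Let $\tPi$ be obtained from $\Pi^{(n)}$ by multiplying all the rates by $\Gamma(\alpha+1)/h(b)$ while there are $b$ blocks. We write $\P_n$ and $\E_n$ for its law and expectation. Let $K(\tau)$ be the number of blocks of $\tPi(\tau)$, and $K_k(\tau)$ the number of those of size $k$. By \eqref{factor} and \eqref{total}, in a state with $b$ blocks a merger of $j$ blocks occurs at rate $b\chi_jh(b-j+1)/h(b)$, and the total jump rate is $b-1$. The original time $t$ is recovered from $dt=\Gamma(\alpha+1)\,d\tau/h(K(\tau))$. Thus
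\begin{equation}\label{length}
L_k^{(n)}=\Gamma(\alpha+1)\int_0^\infty\frac{K_k(\tau)}{h(K(\tau))}\,d\tau .
\end{equation}

\subsection{The forest below a given time}
Consider the branching process in which each individual splits at rate $1$, into $j$ individuals with probability $\chi_j$. Let $\cT_\tau$ be the family tree of one individual during a time $\tau$, with its edge lengths. We put the root at height $\tau$ and the leaves at height $0$. Let $|\cT_\tau|$ be the number of leaves, equal to $\infty$ if the process has exploded. Set
\[
p_\tau(k)=\P(|\cT_\tau|=k),\qquad V_\tau(y)=1-\sum_{k\geq1}p_\tau(k)(1-y)^k,\qquad0<y\leq1.
\]
By \eqref{series}, the backward equation reads $\partial_\tau V=(V-V^\alpha)/a$, with $V_0(y)=y$. Its solution is
\begin{equation}\label{V}
V_\tau(y)=\big(e^{-\tau}y^{-a}+1-e^{-\tau}\big)^{-1/a},
\end{equation}
which is $y^{e^{-\tau}}$ when $a=0$.

The history of $\tPi$ on $[0,\tau]$ is also a forest of trees of height $\tau$, with one tree $\cT^B$ for each block $B$ of $\tPi(\tau)$. We denote this forest by $\cF_\tau$. Functionals of trees and forests will always be measurable and will depend neither on labels nor on a planar order.

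\begin{prop}\label{pr:forest}
Let $0<\alpha<2$, and let $\cT_\tau^1,\cT_\tau^2,\dots$ be independent copies of $\cT_\tau$. For $1\leq m\leq n$ and every functional $H\geq0$,
\[
\E_n\big[H(\cF_\tau);K(\tau)=m\big]=e^\tau\frac{w(m)}{w(n)}\,\E\Big[H(\cT_\tau^1,\dots,\cT_\tau^m);\ \sum_{i=1}^m|\cT_\tau^i|=n\Big].
\]
\end{prop}

\begin{proof}
On the event that the $m$ branching trees have $n$ leaves in all, label the leaves uniformly at random by $1,\dots,n$. Reading the forest from the leaves to the roots gives a path of partitions. We compare the densities of the two laws with respect to the jump times.

Fix a path with $r$ mergers, of sizes $j_1,\dots,j_r$. Let $n=b_0>\dots>b_r=m$ be the successive numbers of blocks, and let $b(s)$ be the number at time $s$. The path comes from $m!\prod_ij_i!$ labelled planar forests. Its density for the branching forest is therefore
\[
\frac{m!}{n!}\,e^{-\int_0^\tau b(s)ds}\prod_{i=1}^rj_i!\,\chi_{j_i}.
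\]
For $\tPi$, the $i$-th merger, with its prescribed blocks, has rate
\[
\binom{b_{i-1}}{j_i}^{-1}b_{i-1}\chi_{j_i}\frac{h(b_i)}{h(b_{i-1})}
=j_i!\,\chi_{j_i}\,\frac{(b_i-1)!\,h(b_i)}{(b_{i-1}-1)!\,h(b_{i-1})}.
\]
The product over $i$ telescopes, so the density under $\P_n$ is
\[
\frac{(m-1)!\,h(m)}{(n-1)!\,h(n)}\,e^{-\int_0^\tau(b(s)-1)ds}\prod_{i=1}^rj_i!\,\chi_{j_i}.
\]
The ratio of the second density to the first is $e^\tau w(m)/w(n)$.
\end{proof}

We shall mostly use the proposition to remove one block.

\begin{cor}\label{cor:palm}
Let $1\leq k<n$. For functionals $G,H\geq0$,
\[
\E_n\Big[\sum_{B\in\tPi(\tau),\,|B|=k}G(\cT^B)\,H(\cF_\tau\setminus\cT^B)\Big]
=\frac{w(n-k)}{w(n)}\,\E\big[G(\cT_\tau);|\cT_\tau|=k\big]\,\E_{n-k}\big[(K(\tau)+a)H(\cF_\tau)\big].
\]
\end{cor}

\begin{proof}
By Proposition \ref{pr:forest} and symmetry, the event $\{K(\tau)=m+1\}$ contributes
\[
e^\tau\frac{(m+1)w(m+1)}{w(n)}\,\E\big[G(\cT_\tau);|\cT_\tau|=k\big]\,\E\Big[H(\cT_\tau^1,\dots,\cT_\tau^m);\ \sum_{i=1}^m|\cT_\tau^i|=n-k\Big]
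\]
to the left side. Now $(m+1)w(m+1)=(m+a)w(m)$. Apply the proposition with sample size $n-k$ and sum over $m\geq1$.
\end{proof}

\subsection{The number of blocks}

\begin{lem}\label{lem:K}
Let $1<\alpha<2$ and $r\geq1$, and put $z=ne^{-\tau/a}$. There is a constant $C_r$ such that $\E_n[K(\tau)^r]\leq C_r(1+z)^r$ for all $n$ and $\tau$. Moreover $\E_n[|K(\tau)/z-1|^r]\to0$ when $n$ and $\tau$ vary in any way such that $z\to\infty$.
\end{lem}

\begin{proof}
For $j\geq1$, let $w_j(m)$ be the coefficient of $u^m$ in $(1-u)^{-ja}$, so that $w=\Gamma(a)w_1$. For $j\geq0$ let $R_j=w_{j+1}/w_1$. This function is positive, and $R_j(m)\sim c_jm^{ja}$ for some $c_j>0$. By Proposition \ref{pr:forest}, $e^{-\tau}w_1(n)\E_n[R_j(K(\tau))]$ is the coefficient of $u^n$ in
\[
V_\tau(1-u)^{-(j+1)a}=\big(e^{-\tau}(1-u)^{-a}+1-e^{-\tau}\big)^{j+1}.
\]
Hence
\[
\E_n[R_j(K(\tau))]=\sum_{i=0}^j\binom{j+1}{i+1}(1-e^{-\tau})^{j-i}e^{-i\tau}R_i(n).
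\]
The $i$-th term is $O(z^{ia})$, which proves the moment bound. If $z\to\infty$, then $n\to\infty$ and the sum is equivalent to $c_jz^{ja}$. Since $|R_j(m)-c_jm^{ja}|\leq\varepsilon m^{ja}+C_{j,\varepsilon}$ for every $\varepsilon>0$, we get $\E_n[(K(\tau)/z)^{ja}]\to1$. The cases $j=1,2$ show that $K(\tau)/z\to1$ in probability. The moment bound turns this into convergence in every $L^r$.
\end{proof}

\section{The mean spectrum}

In this section $0<\alpha<2$.

\subsection{The closed formula}
For $l\geq1$, let $q_\tau(l)$ be the coefficient of $v^l$ in $1/V_\tau(1-v)$. Equivalently,
\[
q_\tau(l)=\sum_{m\geq1}\P\big(|\cT_\tau^1|+\dots+|\cT_\tau^m|=l\big).
\]

\begin{lem}\label{lem:product}
For $1\leq k<n$,
\[
\E[L_k^{(n)}]=\frac{\Gamma(\alpha+1)}{w(n)}\int_0^\infty e^\tau p_\tau(k)\,q_\tau(n-k)\,d\tau .
\]
\end{lem}

\begin{proof}
By Proposition \ref{pr:forest} and symmetry,
\[
\E_n\Big[\frac{K_k(\tau)}{h(K(\tau))}\Big]=\frac{e^\tau}{w(n)}\sum_{m\geq2}\frac{m\,w(m)}{h(m)}\,p_\tau(k)\,\P\Big(\sum_{i=1}^{m-1}|\cT_\tau^i|=n-k\Big).
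\]
Since $mw(m)=h(m)$, the claim follows from \eqref{length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
Put $y=1-u$ and $z=1-v$. By Lemma \ref{lem:product}, the left side of \eqref{gf} equals
\[
\int_0^\infty e^\tau\,V_\tau'(y)\,\frac{V_\tau'(z)}{V_\tau(z)^2}\,d\tau
=(yz)^{-\alpha}\int_0^\infty e^{-\tau}V_\tau(y)^\alpha V_\tau(z)^{a-1}\,d\tau,
\]
because $V_\tau'(y)=e^{-\tau}(V_\tau(y)/y)^\alpha$. The last integrand is an exact derivative. Indeed $\partial_\tau\log V=(1-V^a)/a$, and \eqref{V} gives
\[
\partial_\tau\frac{V_\tau(y)}{V_\tau(z)}
=V_\tau(y)^\alpha V_\tau(z)^{a-1}\,\frac{V_\tau(y)^{-a}-V_\tau(z)^{-a}}{a}
=e^{-\tau}V_\tau(y)^\alpha V_\tau(z)^{a-1}\,\frac{y^{-a}-z^{-a}}a .
\]
The ratio $V_\tau(y)/V_\tau(z)$ goes from $y/z$ at $\tau=0$ to $1$ at $\tau=\infty$. So the left side of \eqref{gf} is
\begin{equation}\label{F}
\frac{a(z-y)}{yz^2(z^a-y^a)}=z^{-a-2}F(y/z),\qquad\text{where }F(\zeta)=\frac{a(\zeta-1)}{\zeta(\zeta^a-1)}.
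\end{equation}
This proves \eqref{gf}.

We now invert this transform. As $|a|<1$, the function $F$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, the singularity at $1$ being removable. It has continuous boundary values on both sides of $(-\infty,0)$, and $-\pi^{-1}\operatorname{Im}F(-r+i0)=\rho(r)$. Uniformly in the argument of $\zeta$, we have $F(\zeta)\to a^-$ as $|\zeta|\to\infty$ and $\zeta F(\zeta)\to a^+$ as $|\zeta|\to0$. Cauchy's formula on a keyhole contour yields
\[
F(\zeta)=a^-+\frac{a^+}{\zeta}+\int_0^\infty\frac{\rho(r)}{\zeta+r}\,dr,\qquad\zeta>0.
\]
For $r\geq0$ we have $(\zeta+r)^{-1}=\alpha\int_r^\infty(t-r)^a(t+\zeta)^{-a-2}dt$. Since $\rho\geq0$, it follows that
\[
F(\zeta)=a^-+\alpha\int_0^\infty t^aJ(t)\,(t+\zeta)^{-a-2}\,dt .
\]
After the substitution $t=(1-x)/x$, the expression \eqref{F} becomes
\[
\int_{[0,1)}\big(1-xu-(1-x)v\big)^{-a-2}\,\big(a^-\delta_0(dx)+x(1-x)\varphi(x)\,dx\big).
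\]
With $n=k+l$, the coefficient of $u^{k-1}v^{l-1}$ in the integrand is
\[
\frac{\Gamma(n+a)}{\Gamma(\alpha+1)(k-1)!\,(l-1)!}\,x^{k-1}(1-x)^{l-1}.
\]
Comparison with the left side of \eqref{gf} gives \eqref{mean}.
\end{proof}

\subsection{The shape of the spectrum}
We need a classical fact on complete Bernstein functions \cite[Theorems 6.2 and 7.3]{SSV12}. Let $V$ be holomorphic on $\mathbb C\setminus(-\infty,0]$ and positive on $(0,\infty)$, and suppose that it maps the upper half-plane into itself. Then
\begin{equation}\label{cbf}
V(y)=c_0+c_1y+\int_{(0,\infty)}\frac{y}{y+r}\,\mu_1(dr),\qquad\frac1{V(y)}=c_2+\int_{[0,\infty)}\frac{\mu_2(dr)}{y+r},
\end{equation}
with non-negative constants $c_i$ and non-negative measures $\mu_i$.

\begin{proof}[Proof of Theorem \ref{th:shape}]
$1)$ Let $0<\arg y<\pi$ and $a\neq0$. The argument of $e^{-\tau}y^{-a}+1-e^{-\tau}$ lies between $0$ and $-a\arg y$, so that $0<\arg V_\tau(y)\leq\arg y$. This is also true for $a=0$. Thus \eqref{cbf} applies to $V_\tau$. Expanding at $y=1$, we obtain for $k,l\geq1$
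\[
p_\tau(k)=c_1\ind_{\{k=1\}}+\int\frac{r\,\mu_1(dr)}{(1+r)^{k+1}},\qquad q_\tau(l)=\int\frac{\mu_2(dr)}{(1+r)^{l+1}}.
\]
Both sequences are log-convex by the Cauchy--Schwarz inequality. Hence so is $k\mapsto p_\tau(k)q_\tau(n-k)$. By Cauchy--Schwarz again, the integral in Lemma \ref{lem:product} is log-convex in $k$.

$2)$ We read the behaviour of $J$ at $0$ from \eqref{rho}. If $a>0$, then $J(t)\to a$. If $a=0$, then $J(t)\sim1/\log(1/t)$. If $a<0$, then $\rho(r)\sim\pi^{-1}a\sin(\pi a)r^{-a-1}$, and a Beta integral gives $J(t)\sim|a|t^{-a}$. In these three cases, as $y\to0$, $\varphi(1-y)$ is equivalent respectively to
\[
\alpha a\,y^{a-1},\qquad\frac1{y\log(1/y)},\qquad\frac{\alpha|a|}{y}.
\]
So $\varphi(1-y)$ varies regularly at $0$ with index $a^+-1$. For fixed $l\geq1$, formula \eqref{mean} and Karamata's Abelian theorem \cite[Section 1.7]{BGT87} give
\[
\E[L_{n-l}^{(n)}]\sim\frac{\Gamma(l+a^+)}{l!}\,\frac{\varphi(1-1/n)}{n}.
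\]
This is bounded in $n$, and the ratio of the cases $l=1$ and $l=2$ tends to $2/(1+a^+)$.

The function $\rho$ is not integrable at infinity, so $J(t)\geq\frac12\int_0^{t/2}\rho(r)\,dr\to\infty$ as $t\to\infty$. Therefore $x\varphi(x)\to\infty$ as $x\to0$, and
\[
\E[L_1^{(n)}]\geq n\int_0^{1/n}(1-x)^{n-1}x\varphi(x)\,dx\longrightarrow\infty.
\]
By 1), the ratios $\E[L_{k+1}^{(n)}]/\E[L_k^{(n)}]$ are non-decreasing in $k$. For large $n$ the last ratio exceeds $1$, and the first is below $1$ because $\E[L_1^{(n)}]>\E[L_{n-1}^{(n)}]$. This is the stated shape.

$3)$ Here $\Psi(x)=\alpha x^{1-a}J((1-x)/x)$, which is positive and continuous on $(0,1)$ and tends to $\alpha a$ at $1$. At infinity $\rho(r)\sim\pi^{-1}a\sin(\pi a)r^{-a}$, whence
\[
J(t)\sim\frac{a\sin(\pi a)}{\pi}\,\Gamma(1-a)\Gamma(1+a)\,t^{1-a}=a^2t^{1-a}.
\]
Thus $\Psi(0)=\alpha a^2$. Formula \eqref{mean} can be written
\[
\E[L_k^{(n)}]=\frac{n!}{\Gamma(n+2a-1)}\,\frac{\Gamma(k+a-1)}{k!}\,\frac{\Gamma(n-k+a)}{(n-k)!}\,\E[\Psi(Z)],
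\]
where $Z$ has the Beta$(k+a-1,n-k+a)$ distribution. Uniformly in $k$, we have $\E[(Z-k/n)^2]=O(1/n)$. Since $\Psi$ is uniformly continuous and bounded away from $0$, \eqref{unif} follows.
\end{proof}

\section{Branches of large order}

From now on $1<\alpha<2$, and we put
\[
\eta=\frac\alpha a=\sum_{j\geq2}j\chi_j,\qquad A_k(\tau)=e^{-\tau/a}p_\tau(k).
\]
A branch $B$ is a block of $\tPi$ during an interval $[\beta_B,\delta_B)$. Likewise, $\beta$ denotes the height of the split of $\cT_\tau$ that is closest to the root, with $\beta=0$ if there is no split.

\subsection{When the order $k$ is seen}
Let $\sigma=e^\tau-1$. From \eqref{V} and \eqref{slack},
\[
e^{-\tau/a}V_\tau(y)=(y^{-a}+\sigma)^{-1/a}=\sigma^{-1/a}\,\E\big[1-e^{-y\sigma^{1/a}W}\big].
\]
Expanding at $y=1$ gives
\begin{equation}\label{poisson}
A_k(\tau)=\sigma^{-1/a}\,\E\Big[e^{-\sigma^{1/a}W}\frac{(\sigma^{1/a}W)^k}{k!}\Big].
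\end{equation}

\begin{rem}
The distribution $(kA_k(\tau))_{k\geq1}$ is the limit law found in \cite{SY16} for the size of a tagged block at time $\Gamma(\alpha+1)\sigma n^{1-\alpha}$. The distribution $(j\chi_j/\eta)_{j\geq2}$ is the limit law found there for the number of blocks in the first merger of a tagged singleton.
\end{rem}

\begin{lem}\label{lem:A}
$1)$ We have $\int_0^\infty A_1(\tau)\,d\tau=1/\eta$, and $\int_0^\infty A_k(\tau)\,d\tau\leq a/(k(k-1))$ for $k\geq2$.

$2)$ For $k\geq1$,
\[
I_k:=\int_0^\infty e^\tau A_k(\tau)\,d\tau=\frac{a\,\Gamma(k+a-1)}{\Gamma(a)\,k!}.
\]
The laws of $\tau-a\log k$ under the probability measures $I_k^{-1}e^\tau A_k(\tau)\,d\tau$, $k\geq1$, are tight.

$3)$ For bounded continuous $g$, as $k\to\infty$,
\[
k^2\int_0^\infty g(\tau-a\log k)A_k(\tau)\,d\tau\longrightarrow a\,\E[Wg(-a\log W)].
\]
\end{lem}

\begin{proof}
Let $G_k$ be a Gamma variable with shape $k$, independent of $W$, and let $S=(G_k/W)^a$. In \eqref{poisson}, take $\sigma^{1/a}W$ as the new variable of integration. For $g\geq0$ this gives
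\begin{equation}\label{gamma}
\int_0^\infty g(\tau)A_k(\tau)\,d\tau=\frac ak\,\E\Big[g\big(\log(1+S)\big)\,\frac{S}{1+S}\,\frac W{G_k}\Big].
\end{equation}
Part 1) follows from $A_1(\tau)=e^{-\eta\tau}$, $\E[W]=1$ and $\E[1/G_k]=1/(k-1)$. Part 3) follows because $k/G_k\to1$ in $L^1$.

With $g(\tau)=e^\tau$, \eqref{gamma} gives $I_k=a\,\E[W^{1-a}]\Gamma(k+a-1)/k!$. Directly $I_1=a$, so $\E[W^{1-a}]=1/\Gamma(a)$. Under the probability measure in 2), $e^\tau-1$ has the law of $(G_{k+a-1}/W')^a$, where $W'$ is independent of $G_{k+a-1}$ and has the law of $W$ biased by $W^{1-a}$. The variables $G_{k+a-1}/k$ are tight in $(0,\infty)$, which proves 2).
\end{proof}

For $0\leq b\leq s$, the Markov property gives $\P(\beta\leq b,|\cT_s|=k)=e^{-(s-b)}p_b(k)$. Hence, for $k\geq2$,
\begin{equation}\label{birth}
e^{-s/a}\,\P(\beta\in db,|\cT_s|=k)=e^{-\eta(s-b)}\,\omega_k(db),\qquad\omega_k(db):=\big(A_k'(b)+\eta A_k(b)\big)\,db .
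\end{equation}
In particular $\omega_k$ is a non-negative measure.

\begin{lem}\label{lem:omega}
As $k\to\infty$, the image of $k^2\omega_k$ under $b\mapsto b-a\log k$ converges weakly to a measure $\omega$ on $\mathbb R$ of mass $\alpha$. Let $\gamma$ be the law of $(b,b+\mathbf e)$, where $b$ is drawn from $\omega$ and $\mathbf e$ is an independent exponential variable of rate $\eta$. Then, for $x\geq0$,
\[
\gamma\{(b,d):e^d-e^b>x\}=\alpha\,\E\big[W(1+xW^a)^{-2-1/a}\big].
\]
\end{lem}

\begin{proof}
Let $g$ be $C^1$, with $g$ and $g'$ bounded. We have $A_k(0)=A_k(\infty)=0$ for $k\geq2$. Integration by parts and Lemma \ref{lem:A} give
\begin{equation}\label{omega}
k^2\int g(b-a\log k)\,\omega_k(db)\longrightarrow\E\big[W(\alpha g-ag')(-a\log W)\big].
\end{equation}
Taking $g=1$ shows that the masses tend to $\alpha$. Taking functions that vanish on a large interval and equal $1$ slightly farther out shows tightness. So there is a weak limit $\omega$, whose integrals are the right side of \eqref{omega}.

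Finally, $\P(e^b(e^{\mathbf e}-1)>x)=g(b)$ with $g(b)=(1+xe^{-b})^{-\eta}$. For this function $\alpha g-ag'=\alpha(1+xe^{-b})^{-\eta-1}$, and $\eta+1=2+1/a$.
\end{proof}

\subsection{The number of branches}

\begin{lem}\label{lem:C}
For $2\leq k<n$ we have $\E[C_k^{(n)}]\leq C(n/k^2+n^{-a})$, where $C$ depends only on $\alpha$. If $k\to\infty$ and $k=o(n)$, then $\limsup k^2\E[C_k^{(n)}]/n\leq\alpha$.
\end{lem}

\begin{proof}
When $\tPi$ has $b$ blocks, a given block takes part in a merger at rate $\sum_{j=2}^bj\chi_jh(b-j+1)/h(b)$. This is at most $\eta$, because $h$ is increasing. Every branch ends in a merger, so by Corollary \ref{cor:palm}
\[
\E[C_k^{(n)}]\leq\eta\int_0^\infty\E_n[K_k(s)]\,ds=\eta\,\frac{w(n-k)}{w(n)}\int_0^\infty p_s(k)\,\E_{n-k}[K(s)+a]\,ds .
\]
By Lemma \ref{lem:K}, $\E_l[K(s)+a]\leq(1+\varepsilon)le^{-s/a}+C_\varepsilon$ for all $l$ and $s$. The branching process leaves the state $k$ at rate $k$ and never returns to it, so $\int_0^\infty p_s(k)\,ds\leq1/k$. With Lemma \ref{lem:A},
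\[
\E[C_k^{(n)}]\leq\frac{w(n-k)}{w(n)}\Big((1+\varepsilon)\frac{\alpha(n-k)}{k(k-1)}+\frac{\eta\,C_\varepsilon}k\Big).
\]
Both claims follow from $w(m)\sim m^{a-1}$. For the first one, treat $k\leq n/2$ and $k>n/2$ separately.
\end{proof}

\subsection{Moments of sums over branches}
In this subsection $k=k_n$ is such that $\nu:=n/k^2$ is bounded away from $0$. Fix $M>0$ and consider the time window
\[
\mathcal I=\{s\geq0:|s-a\log k|\leq M\}.
\]
Uniformly in $s\in\mathcal I$, we have $ne^{-s/a}\to\infty$. Apply Lemma \ref{lem:K} at the points of a finite grid of $\mathcal I$. Since $K$ is monotone and $h(m)\sim m^a$, we obtain
\begin{equation}\label{clock}
\sup_{s\in\mathcal I}\Big|\frac{h(K(s))}{n^ae^{-s}}-1\Big|\longrightarrow0\quad\text{in $\P_n$-probability.}
\end{equation}

Let $f(b,s)$ be a measurable function that vanishes for $s\notin\mathcal I$. It may depend on $n$, but it is bounded uniformly in $n$. Put $x(b,s)=\int_b^sf(b,s')\,ds'$, which is uniformly bounded too. Define
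\[
X(\tau)=\int_0^\tau\sum_{B\in\tPi(s),\,|B|=k}f(\beta_B,s)\,ds,
\]
\[
\kappa_j(\tau)=jn\int_0^\tau e^{-s/a}\,\E\big[f(\beta,s)\,x(\beta,s)^{j-1};|\cT_s|=k\big]\,ds,\qquad j\geq1.
\]
Thus $X(\infty)$ is the sum of $x(\beta_B,\delta_B)$ over the branches of order $k$. By Lemma \ref{lem:A}, the total variation of $\kappa_j$ is $O(\nu)$. Let $m_r(\tau)$ be the moments that correspond to the cumulants $\kappa_j(\tau)$. They are defined by the identity of formal series $\sum_rm_rz^r/r!=\exp(\sum_j\kappa_jz^j/j!)$. Differentiating it in $\tau$ shows that $m_0=1$ and
\begin{equation}\label{mrec}
m_r(\tau)=\sum_{j=1}^r\binom rj\int_0^\tau m_{r-j}(s)\,d\kappa_j(s),\qquad r\geq1.
\end{equation}

\begin{prop}\label{pr:moments}
For each $r\geq1$, $\E_n[X(\infty)^r]=m_r(\infty)+o(\nu^r)$.
\end{prop}

\begin{proof}
We keep $k$, $\mathcal I$, $f$ and the $\kappa_j$ as they are, but let the sample size be any $n'\leq n$.

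We have $X(\tau)^r=r\int_0^\tau X(s)^{r-1}dX(s)$. Let $B$ be a block of size $k$ at time $s$. The tree $\cT^B$ contains no branch of order $k$ other than $B$. So $X(s)$ is the sum of $x(\beta_B,s)$ and of the functional $X(s)$ evaluated on $\cF_s\setminus\cT^B$. Expand the power $r-1$ of this sum, apply Corollary \ref{cor:palm}, and use $r\binom{r-1}{j-1}=j\binom rj$. For $n'>k$ this gives
\begin{equation}\label{rec}
\E_{n'}[X(\tau)^r]=\frac{w(n'-k)}{w(n')}\sum_{j=1}^r\binom rj\int_0^\tau\E_{n'-k}\big[Z(s)X(s)^{r-j}\big]\,d\kappa_j(s),
\end{equation}
where $Z(s)=(K(s)+a)/(ne^{-s/a})$.

\emph{Step 1: a bound.} Let $\bar X$ be the functional $X(\infty)$ built from $|f|$. For $r\geq2$, set $\Theta=\max_{n'\leq n}\E_{n'}[\bar X^r]$. Distinct branches of order $k$ are disjoint sets, so $\bar X\leq Cn'/k$. In particular $\Theta$ is finite, and $\bar X\leq2C$ when $n'\leq2k$. When $n'>2k$, the ratio $w(n'-k)/w(n')$ is bounded. By Lemma \ref{lem:K}, the $L^r$ norm of $Z(s)$ is bounded uniformly in $s\in\mathcal I$ and $n'\leq n$. Applying H\"older's inequality in \eqref{rec}, written for $|f|$, we get
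\[
\Theta\leq C'\nu\big(1+\Theta^{(r-1)/r}\big).
\]
Since $\nu$ is bounded below, $\Theta=O(\nu^r)$. Thus all $L^r$ norms of $\sup_s|X(s)|$ are $O(\nu)$, uniformly in $n'\leq n$.

\emph{Step 2: induction.} We prove by induction on $r$ that, for each fixed $i\geq0$,
\[
\sup_\tau\big|\E_{n-ik}[X(\tau)^r]-m_r(\tau)\big|=o(\nu^r).
\]
The case $r=0$ is trivial. Take $n'=n-ik$ in \eqref{rec}. Since $k=o(n)$, the prefactor tends to $1$. By Lemma \ref{lem:K}, $Z(s)\to1$ in $L^2(\P_{n'-k})$, uniformly in $s\in\mathcal I$. Step 1, the Cauchy--Schwarz inequality and the induction hypothesis for $i+1$ give
\[
\E_{n'-k}\big[Z(s)X(s)^{r-j}\big]=m_{r-j}(s)+o(\nu^{r-j}),
\]
uniformly in $s\in\mathcal I$. After integration against $d\kappa_j$, the error is $o(\nu^{r-j+1})$, hence $o(\nu^r)$. Comparison of \eqref{rec} with \eqref{mrec} completes the induction.
\end{proof}

\subsection{The transition at $\sqrt n$}

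\begin{proof}[Proof of Theorem \ref{th:sqrt}]
Part 3) follows from Lemma \ref{lem:C}. For part 1) we use the following fact twice. If $Y_n\geq0$, $\limsup\E[Y_n]\leq1$, and $\P(Y_n\geq1-\varepsilon)\to1$ for every $\varepsilon>0$, then $Y_n\to1$ in $L^1$. This holds because $|Y_n-1|=Y_n-1+2(1-Y_n)^+$.

\emph{The length in part 1).} Here $\nu\to\infty$. Take $f(b,s)=k^{-a}e^s\ind_{\mathcal I}(s)$. We have $m_1=\kappa_1$, $m_2=\kappa_1^2+\kappa_2$ and $\kappa_2=O(\nu)$. By Proposition \ref{pr:moments},
\[
k^{-a}\int_{\mathcal I}e^sK_k(s)\,ds=nk^{-a}\int_{\mathcal I}e^sA_k(s)\,ds+o(\nu)\quad\text{in probability.}
\]
Note that $nk^{-a}I_k\asymp\nu$. By \eqref{clock}, the part of \eqref{length} coming from $\mathcal I$ is therefore
\[
\Gamma(\alpha+1)n^{-a}\cdot n\Big(\int_{\mathcal I}e^sA_k(s)\,ds+o(I_k)\Big)\quad\text{in probability.}
\]
On the other hand, \eqref{unif} and Lemma \ref{lem:A} give $\E[L_k^{(n)}]\sim\Gamma(\alpha+1)n^{1-a}I_k$. By the tightness in Lemma \ref{lem:A}, we can choose $M$ so that $\int_{\mathcal I}e^sA_k(s)\,ds\geq(1-\varepsilon/2)I_k$ for all $k$. Hence $L_k^{(n)}\geq(1-\varepsilon)\E[L_k^{(n)}]$ with probability tending to $1$, and the fact above applies.

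\emph{The point process of branches.} Suppose now that $k\to\infty$ and that $\nu$ is bounded below. Let $\Xi_n$ be the point measure on $\mathbb H=\{(b,d)\in\mathbb R^2:b<d\}$ with an atom at
\[
(\beta_B-a\log k,\ \delta_B-a\log k)
\]
for each branch $B$ of order $k$. Its mass is $C_k^{(n)}$. Let $g$ be a $C^1$ function with compact support in $\mathbb H$, and take $f(b,s)=(\partial_dg)(b-a\log k,s-a\log k)$. For $M$ large enough, Proposition \ref{pr:moments} applies, and $X(\infty)=\Xi_n(g)$. By \eqref{birth}, an integration by parts in $s$, and Lemma \ref{lem:omega},
\begin{equation}\label{kappa}
\kappa_j(\infty)=n\int\omega_k(db)\int_b^\infty\eta e^{-\eta(s-b)}x(b,s)^j\,ds=\nu\big(\gamma(g^j)+o(1)\big).
\end{equation}

\emph{The count in part 1).} If $\nu\to\infty$, the first two moments show that $\Xi_n(g)/\nu\to\gamma(g)$ in probability. We can choose $0\leq g\leq1$ with $\gamma(g)$ arbitrarily close to $\alpha$, and then $C_k^{(n)}\geq\Xi_n(g)$. By Lemma \ref{lem:C} and the fact above, $C_k^{(n)}/\nu\to\alpha$ in $L^1$.

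\emph{Part 2).} Here $\nu\to c^{-2}$. Let $\Xi$ be a Poisson point process on $\mathbb H$ with intensity $c^{-2}\gamma$. The variable $\Xi(g)$ has cumulants $c^{-2}\gamma(g^j)$ and exponential moments of all orders. By \eqref{kappa} and the method of moments, $\Xi_n(g)\to\Xi(g)$ in law. As $\E[C_k^{(n)}]$ is bounded, this extends by uniform approximation to all continuous $g$ with compact support. Thus $\Xi_n\to\Xi$ in law for the vague topology \cite[Theorem 4.11]{Kal17}.

For $g$ as above with $0\leq g\leq1$, Lemma \ref{lem:C} gives
\[
\limsup_n\E[\Xi_n(1-g)]\leq c^{-2}(\alpha-\gamma(g)).
\]
So, with probability arbitrarily close to $1$, all the atoms of $\Xi_n$ lie in a fixed compact subset of $\mathbb H$ for large $n$. On this event, \eqref{length} and \eqref{clock} show that
\[
\frac{(n/k)^a}{\Gamma(\alpha+1)}L_k^{(n)}=(1+o(1))\int(e^d-e^b)\,d\Xi_n(b,d)\quad\text{in probability.}
\]
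The pair in part 2) therefore converges in law to $\big(\Xi(\mathbb H),\int(e^d-e^b)\,d\Xi\big)$. Lemma \ref{lem:omega} identifies this limit.

Finally, if $k/\sqrt n$ does not tend to $0$, then part 2) or part 3) applies along a subsequence. Along it, $\P(L_k^{(n)}=0)$ is bounded away from $0$, so the law of large numbers fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sfs}]
By \eqref{unif}, $\E[L_k^{(n)}]\asymp(k/k_n^*)^{\alpha-3}$ for $k\leq n/2$, and $\E[L_k^{(n)}]=O(n^{-a})$ for $k>n/2$. This proves 3).

Since $\alpha>1$, we have $k_n^*=o(\sqrt n)$. So in cases 1) and 2), Theorem \ref{th:sqrt} gives $L_k^{(n)}/\E[L_k^{(n)}]\to1$ in probability. In case 1) the mean tends to infinity. In case 2) it tends to $\alpha a^2c^{\alpha-3}$. Both claims follow, because the $\xi_k^{(n)}$ are conditionally independent Poisson variables with means $\theta L_k^{(n)}$.
\end{proof}

\end{document}
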